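\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate,tcolorbox}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\cl}{\mathrm{cl}}

\title{All-Pay Auctions: Tight Welfare Guarantees under Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the efficiency of all-pay auctions, in which the highest bidders win and every bidder pays her bid. Smoothness arguments guarantee $1/2$ of the optimal welfare, and this was recently shown to be tight for coarse correlated equilibria. These arguments give nothing better for correlated equilibria, and they do not apply when the bidders' values are correlated.

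We determine the price of anarchy in both cases. Every correlated equilibrium of the single-prize auction attains $3/4$ of the optimal welfare, and this constant is tight. With $k$ identical prizes the exact answer is $\frac12+\frac1{4k}$, and the guarantee extends to every matroid of rank $k$. When $n$ bidders have arbitrarily correlated private values, no constant guarantee is possible: the Bayes--Nash price of anarchy for one prize lies between $\frac{3}{4\sqrt n}$ and $\frac{3}{4\sqrt{n-2}}$. For $k$ prizes it is asymptotic to $(\frac12+\frac1{4k})\sqrt{k/n}$ as $n/k\to\infty$.
\end{abstract}

\section{Introduction}

In many competitions, effort is spent before anyone knows who has won. Consider several teams applying for a few grants. Each team decides how much work to put into its proposal, the strongest proposals are funded, and the other teams get nothing back. The standard model of such a contest is the \emph{all-pay auction}. The prizes need not go to the bidders who value them most. The \emph{price of anarchy} measures this loss: it is the worst ratio between the winners' total value in equilibrium and the largest feasible total value.

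For a single prize and complete information, the two ends of the usual hierarchy of equilibria are understood. Mixed Nash equilibria have price of anarchy about $0.844$ \cite{CST}. Coarse correlated equilibria attain $1/2$ of the optimum \cite{ST}, and Kroll, Sch\"afer and Tsikiridis \cite{KST} recently showed that this is tight. In between lie \emph{correlated equilibria}, the solution concept associated with mediated play and no-swap-regret learning. To our knowledge, their best known guarantee was the $1/2$ inherited from the coarse case. The difference can be large: in the first-price auction, correlated equilibria are fully efficient, while coarse ones can lose a $1/e$ fraction of the welfare \cite{FLN}.

Correlation can also enter through the values. The first-price auction keeps a $1-1/e$ fraction of the optimum under every correlated prior, and this is tight \cite{ST,Syr}. The smoothness proof for the all-pay auction does not extend in this way. A deviation is costly even when it loses, so the proof lets only the efficient winner deviate, and it needs independence to sample who that is. We are not aware of an earlier tight bound for correlated values.

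\paragraph{Our results}
We answer both questions, and both answers are governed by the constant
\[
  \rho_k=\frac12+\frac1{4k}.
\]
Our first result is that every correlated equilibrium of an all-pay auction on a matroid of rank $k$ attains a $\rho_k$ fraction of the optimal welfare (Theorem~\ref{thm:ce}). For every $k$, this is tight for the auction with $k$ identical prizes (Theorem~\ref{thm:ceupper}). In particular, the price of anarchy for one prize is exactly $3/4$, and it gets worse as prizes are added.

Our second result concerns $n$ bidders with arbitrarily correlated values competing for $k$ identical prizes. Every equilibrium attains a $\rho_k\sqrt{k/n}$ fraction of the optimum, whatever additional information the bidders have (Theorem~\ref{thm:corr}). Conversely, there are priors with a pure Bayes--Nash equilibrium whose efficiency is at most $\rho_k\sqrt{k/(n-k-1)}$, up to an arbitrarily small error (Theorem~\ref{thm:corrupper}). This determines the price of anarchy, including its leading constant, as $n/k\to\infty$.

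The main ingredient of our guarantees is Lemma~\ref{lem:losers}, which accounts for the payments of losing bidders. A bidder follows a recommendation to bid $b$ only if lowering her bid would often cost her the prize. Hence the losing bids cannot be much smaller than the winning ones. We quantify this by letting each bidder deviate to a uniformly random fraction of her recommended bid. Both of our upper bounds come from one construction in which all these deviations break even.

Finally, the same accounting applies when values are private and independent and the bidders share a correlation device. Here we place the price of anarchy for matroids of rank $k$ between $\frac12+\frac1{4k+8}$ and $\frac12+\frac1{4k}$ (Theorems~\ref{thm:indep} and~\ref{thm:ceupper}). We do not close this gap, nor do we determine the Bayes--Nash price of anarchy for independent values.

\paragraph{Related Work}
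Baye, Kovenock and de Vries \cite{BKV} characterize the Nash equilibria of the single-prize auction with complete information. Christodoulou, Sgouritsa and Tang \cite{CST} determine their worst-case welfare. Pavlov \cite{Pav} studies when correlated and communication equilibria of all-pay auctions differ from Nash equilibria. Work on correlated values, such as \cite{KM,Sie}, concentrates on constructing equilibria under affiliation or monotonicity conditions.

The guarantee of $1/2$ is due to Syrgkanis and Tardos \cite{ST}, who obtain it from a uniformly random deviation. Hartline, Hoy and Taggart \cite{HHT} treat matroids by comparing threshold bids with winning bids. We use both ideas: Lemma~\ref{lem:uniform} refines the first, and Lemma~\ref{lem:matroid}(a) is a form of the second. Our general equilibrium notion is the Bayes correlated equilibrium of Bergemann and Morris \cite{BM}, with each bidder knowing her own value.

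Our examples follow a known pattern, in which low-value bidders create a random price that keeps a high-value bidder from competing. It appears in Syrgkanis's first-price example with correlated values \cite{Syr} and in the coarse equilibria of \cite{FLN,KST}. In our setting the price setters pay even when they lose, and each of their bids must be a best response. Polynomial losses from correlated values were known for simultaneous item auctions with subadditive bidders \cite{BR,FFGL}. Our example needs only one item.

\section{Preliminaries}

\subsection{Model and equilibria}

There are $n$ bidders, who form the ground set of a loopless matroid of rank $k\ge1$. Bidder $i$ has a value $v_i\ge0$ for winning and submits a bid $b_i\ge0$. The winners form a basis of maximum total bid. Ties are broken by any rule that depends only on the bids and on independent randomness. Bidder $i$ has utility $v_i\ind\{i\text{ wins}\}-b_i$. The \emph{$k$-prize auction} is the case of the uniform matroid, where $n>k$ and the $k$ highest bidders win.

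The value profile is drawn from a joint distribution with finite means.

\begin{definition}\label{def:eq}
A joint distribution of values and bids is an \emph{equilibrium} if, for every $i$ and almost surely, $b_i$ maximizes the expected utility of bidder $i$ conditioned on $(v_i,b_i)$.
\end{definition}

When the values are deterministic, this is a \emph{correlated equilibrium}. When each bid depends only on the bidder's own value and private randomness, it is a \emph{Bayes--Nash equilibrium}. The definition also covers the equilibrium outcomes of games in which bidders observe arbitrary signals in addition to their values.

\paragraph{Welfare and Price of Anarchy}
As in \cite{ST,HHT,CST}, payments are transfers to the seller. The welfare $\SW$ is the expected total value of the winners, and $\OPT$ is the expected maximum total value of a basis. The price of anarchy of a class of instances and equilibria is the infimum of $\SW/\OPT$ over its members with $\OPT>0$.

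\subsection{Threshold bids}

Write $\cl$ for the closure operator of the matroid, and let $S_t=\{j:b_j>t\}$. Define
\[
  \tau_i=\min\{t\ge0: i\notin\cl(S_t-i)\},\qquad
  \sigma_i=\max\{b_i,\tau_i\},\qquad
  B=\sum_{i\text{ wins}}b_i .
\]
The \emph{threshold} $\tau_i$ depends only on the other bids. Bidder $i$ wins if $b_i>\tau_i$ and loses if $b_i<\tau_i$. In the $k$-prize auction, $\tau_i$ is the $k$-th highest of the other bids.

\begin{lemma}\label{lem:matroid}
For every bid profile:
\begin{enumerate}
\item[(a)] $\sum_{i\in I}\sigma_i\le B$ for every independent set $I$;
\item[(b)] the losers pay at least $\frac1k\sum_{i\text{ wins}}\tau_i$ in total.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma_i>t$ exactly when $i\in\cl(S_t)$. This holds for at most $\mathrm{rank}(S_t)$ members of $I$, while exactly $\mathrm{rank}(S_t)$ winners bid more than $t$. Integrating over $t$ gives (a).

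For (b), let $t$ be the highest losing bid, or $0$ if nobody loses. For each winner $i$, the set $S_t\cup\{i\}$ consists of winners and is independent. Thus $\tau_i\le t$, and we average over the $k$ winners.
\end{proof}

\subsection{The view of a single bidder}

Fix an equilibrium. We write $\E_i$ and $\Pr_i$ for expectation and probability conditioned on $(v_i,b_i)$. Let
\[
  x_i=\Pr\nolimits_i(i\text{ wins}),\qquad u_i=v_ix_i-b_i .
\]
Bidding slightly more than $t$ wins whenever $\tau_i\le t$. Hence, almost surely,
\begin{equation}\label{eq:obey}
  v_i\Pr\nolimits_i(\tau_i\le t)\le u_i+t\qquad\text{for all }t\ge0 .
\end{equation}
In particular $0\le u_i\le v_i-b_i$, so nobody bids above her value. If $v_i=0$, then $b_i=u_i=0$, and we read fractions with denominator $v_i$ as $0$. We drop the subscript from $v_i,b_i,x_i,u_i$ when the bidder is clear.

\section{Welfare Lower Bounds}\label{sec:lower}

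We first prove two inequalities that hold in every equilibrium. The first uses deviations below the recommended bid, and the second uses deviations above it. Each of our guarantees combines deviations of these two kinds.

\subsection{Accounting for the losing bids}

Define the \emph{discounted utility}
\[
  \tilde u_i=u_i\Big(1-\frac{b_i}{2kv_i}\Big)\ge0 .
\]
Welfare is at least the sum of the utilities and the winning bids. The next lemma raises the coefficient of the winning bids from $1$ to $2\rho_k=1+\frac1{2k}$, at the cost of discounting the utilities.

\begin{lemma}\label{lem:losers}
In every equilibrium,
\[
  \SW\ \ge\ \sum_i\E\Big[u_i+b_ix_i+\frac{b_i^2}{2kv_i}\Big]
  \ =\ 2\rho_k\,\E[B]+\sum_i\E[\tilde u_i].
\]
\end{lemma}

The idea is easiest to see for a bidder with zero utility. By \eqref{eq:obey}, when she wins, her threshold stochastically dominates the uniform distribution on $[0,b]$. So some loser pays at least $b/2$ on average.

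\begin{proof}
Fix a bidder with $v>0$. Using \eqref{eq:obey} and $x=(u+b)/v$,
\[
  \E_i[\tau_i\ind\{i\text{ wins}\}]
  =bx-\int_0^b\Pr\nolimits_i(\tau_i\le t)\,dt
  \ge\frac{b(u+b)}{v}-\frac{ub+b^2/2}{v}=\frac{b^2}{2v}.
\]
Welfare is the sum of the utilities, the winners' payments and the losers' payments. Lemma~\ref{lem:matroid}(b) now gives the inequality. The equality follows from $b^2/v=bx-ub/v$ and $\sum_i\E[b_ix_i]=\E[B]$.
\end{proof}

The second inequality comes from a uniformly random bid in $[0,\theta]$. We state it for $\sigma_i$, which is never below the bidder's own bid. The resulting gain will pay for the discount in $\tilde u_i$.

\begin{lemma}\label{lem:uniform}
In every equilibrium, almost surely on $\{v_i>0\}$, every $\theta\ge0$ satisfies
\begin{align}
  \E_i[(\theta-\sigma_i)^+]&\le\frac{\theta^2}{2v}+\frac{u(\theta-b)^+}{v},\label{eq:tail}\\
  \E_i[\sigma_i]&\ge\theta-\frac{\theta^2}{2v}-\frac{u(\theta-b)}{v}.\label{eq:mean}
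\end{align}
\end{lemma}

\begin{proof}
The probability $\Pr_i(\sigma_i\le t)$ is $0$ for $t<b$, and it is at most $(u+t)/v$ for $t\ge b$. Integrating over $[0,\theta]$ gives \eqref{eq:tail}. If $\theta\ge b$, then \eqref{eq:mean} follows from $\sigma_i\ge\theta-(\theta-\sigma_i)^+$. If $\theta<b$, then $\sigma_i\ge b\ge\theta+u(b-\theta)/v$, because $u\le v$.
\end{proof}

\subsection{Correlated equilibria}

\begin{restatable}{theorem}{thmce}\label{thm:ce}
Every correlated equilibrium of the all-pay auction on a matroid of rank $k$ satisfies $\SW\ge\rho_k\,\OPT$.
\end{restatable}

Consider one prize, and let $v\ge V$ be the two highest values. Lemma~\ref{lem:losers} gives the winning bid a weight of $3/2$. We assign weight $1$ to the bidder with value $V$, and her uniform deviation then certifies $V/2$ of welfare. We assign the remaining weight $1/2$ to the bidder with value $v$. She can always win by bidding just above $V$, and together with her uniform deviation this certifies $v-V+V^2/(4v)$. The sum is
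\[
  v-\frac V2+\frac{V^2}{4v}=\frac34v+\frac{(v-V)^2}{4v}.
\]
Thus the argument uses the incentives of a bidder who wins nothing in the optimum. In the full proof, given in Appendix~\ref{app:lower}, each member of the optimal basis is paired with her best replacement.

A slightly weaker bound holds for independent private values, provided that the correlation device does not observe them.

\begin{restatable}{theorem}{thmindep}\label{thm:indep}
Consider an equilibrium on a matroid of rank $k$ in which each bid $b_i$ is a function of $v_i$ and a common random state $\omega$, where $v_1,\dots,v_n,\omega$ are mutually independent. Then $\SW\ge(\frac12+\frac1{4k+8})\,\OPT$.
\end{restatable}

Here a bidder no longer knows a bid that is sure to win cheaply. We therefore put less weight on the winning bids and more on the utilities. The proof is also in Appendix~\ref{app:lower}.

\subsection{Correlated values}

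\begin{restatable}{theorem}{thmcorr}\label{thm:corr}
For every joint distribution of values, every equilibrium of the $k$-prize auction with $n$ bidders satisfies $\SW\ge\rho_k\sqrt{k/n}\;\OPT$.
\end{restatable}

A bidder cannot tell whether she belongs to the optimum, so all $n$ bidders have to deviate. We use Lemma~\ref{lem:uniform} at two scales, $\theta=\varepsilon v$ and $\theta=v$. For a bidder with zero utility, they give
\[
  \E_i[(\varepsilon v-\sigma_i)^+]\le\frac{\varepsilon^2v}{2}\le\varepsilon^2\,\E_i[\sigma_i].
\]
Summed over the bidders and in expectation, the left side is at least $\varepsilon\OPT-\E[B]$, and the right side is at most $\varepsilon^2\frac nk\E[B]$. With $\varepsilon=\sqrt{k/n}$ we get $\E[B]\ge\varepsilon\OPT/2$, and Lemma~\ref{lem:losers} gives the bound. The full proof in Appendix~\ref{app:lower} handles positive utilities.

\section{Welfare Upper Bounds}\label{sec:upper}

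We now show that Theorem~\ref{thm:ce} is tight and that Theorem~\ref{thm:corr} is asymptotically tight. In both examples, a team of $k+1$ bidders sets a random price and everyone else bids $0$.

\subsection{Setting a random price}

Let $f$ be a positive, continuous probability density on a bounded interval $(0,R)$.

\begin{tcolorbox}[standard jigsaw,opacityback=0]
\textbf{Team Bidding with density $f$}\\
Draw $T$ from $f$, and then draw $S$ uniformly from $(0,T)$. A uniformly random member of the team bids $S$, and the other $k$ members bid $T$. All bidders outside the team bid $0$.
\end{tcolorbox}

For $s\in(0,R)$, define
\[
  h(s)=\int_s^R\frac{f(t)}t\,dt,\qquad w(s)=s+\frac{s\,h(s)}{kf(s)},
\]
and let $h(s)=0$ for $s\ge R$. As the next lemma shows, $w(s)$ is the value at which a team member breaks even when she bids $s$.

\begin{lemma}\label{lem:team}
Suppose that
\begin{equation}\label{eq:star}
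  h(s)-h(t)\le\frac{kf(s)}{s}\,(t-s)\qquad\text{for all }s\in(0,R)\text{ and }t>s .
\end{equation}
Consider Team Bidding in the $k$-prize auction. Conditioned on a member's bid being $s$, this bid is a best response for value $w(s)$ and gives utility $0$.
\end{lemma}

\begin{proof}
Let $Z=kf(s)+h(s)$, so that $w(s)=sZ/(kf(s))$. Given her bid, the member wins with probability $kf(s)/Z$, and in that case her threshold is uniform on $(0,s)$. The remaining probability is spread over thresholds $t\in(s,R)$ with density $f(t)/(tZ)$. Her threshold has no atoms, so ties do not matter. A bid $t\le s$ gives utility
\[
  w(s)\cdot\frac{kf(s)}{Z}\cdot\frac ts-t=0 .
\]
A bid $t>s$ gives utility $s+\frac{s}{kf(s)}(h(s)-h(t))-t$, which is at most $0$ by \eqref{eq:star}.
\end{proof}

\subsection{A matching bound for correlated equilibria}

\begin{restatable}{theorem}{thmceupper}\label{thm:ceupper}
For all integers $k\ge1$ and $N\ge2$, there is a $k$-prize auction with $(k+1)N^2$ bidders that has a correlated equilibrium with $\SW\le(\rho_k+2/N)\,\OPT$.
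\end{restatable}

For one prize, the construction is as follows. Two bidders with value $q$ play their Nash equilibrium, bidding independently and uniformly on $[0,q]$. The mediator selects such a pair, with $q=1$ half of the time and $q$ uniform on $[0,1]$ otherwise. The winning bid is then uniform on $[0,1]$, so no outsider with value at most $1$ gains by entering. The expected value of the winner is $3/4$.

The proof in Appendix~\ref{app:upper} finds the corresponding mixture for every $k$. It also uses finitely many teams, and accounts for what a bidder learns from not being selected.

\subsection{A matching bound for correlated values}

\begin{restatable}{theorem}{thmcorrupper}\label{thm:corrupper}
For all $n\ge2k+1$ and $\delta>0$, there is a joint distribution of bounded values for which the $k$-prize auction with $n$ bidders has a pure Bayes--Nash equilibrium with
\[
  \SW\le\Big(\rho_k\sqrt{\frac{k}{n-k-1}}+\delta\Big)\OPT .
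\]
\end{restatable}

We let the price $T$ have density proportional to $t^{-2}$ over a long range. Each of the $m=n-k-1$ outsiders has value $T/\sqrt U$ for a uniform $U$. Ignoring the ends of the range, an outsider with value $v$ believes that the price is uniform on $[0,v]$, so she is willing to stay out. We correlate the variables $U$ so that exactly $k$ of them are below $k/m$. These $k$ outsiders have expected total value $2\sqrt{km}\,\E[T]$, while the team produces welfare $(k+\frac12)\E[T]$. The proof in Appendix~\ref{app:upper} treats the ends of the range exactly and shows that no mediator is needed.

\appendix

\section{Deferred proofs of Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:ce}}

\thmce*

\begin{proof}
Let $O$ be a basis of maximum value. For $i\in O$, let $j(i)$ be a bidder of highest value among those $j\notin O$ for which $O-i+j$ is a basis, and let $V_i=v_{j(i)}$. If there is no such bidder, set $V_i=0$ and omit all terms involving $j(i)$ below. The optimality of $O$ gives $V_i\le v_i$.

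Every bidder other than $i$ whose value exceeds $V_i$ lies in $\cl(O-i)$, and $i$ does not. Since nobody overbids, $\tau_i\le V_i$ almost surely. By \eqref{eq:obey},
\begin{equation}\label{eq:sure}
  u_i\ge v_i-V_i .
\end{equation}

Let $c=1-\frac1{2k}$. Apply Lemma~\ref{lem:matroid}(a) to $O$ with weight $\frac1{2k}$, and to each of the $k$ sets $O-i+j(i)$ with weight $\frac1k$. The weights sum to $2\rho_k$, so
\[
  2\rho_kB\ge\sum_{i\in O}\Big(c\,\sigma_i+\frac1k\sigma_{j(i)}\Big).
\]
Each bidder outside $O$ occurs as $j(i)$ at most $k$ times, and discounted utilities are nonnegative. Lemma~\ref{lem:losers} therefore gives
\begin{equation}\label{eq:pairs}
  \SW\ge\sum_{i\in O}\Big(\E[\tilde u_i+c\,\sigma_i]+\frac1k\,\E[\tilde u_{j(i)}+\sigma_{j(i)}]\Big).
\end{equation}

For any bidder $\ell$ with positive value, any $a\ge\frac1{2k}$ and any $\theta\ge0$, inequality \eqref{eq:mean} implies
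\begin{equation}\label{eq:combined}
  \tilde u_\ell+a\,\E_\ell[\sigma_\ell]
  \ge u_\ell\Big(1-\frac{a\theta}{v_\ell}\Big)+a\Big(\theta-\frac{\theta^2}{2v_\ell}\Big).
\end{equation}
Here we dropped the nonnegative term $(a-\frac1{2k})u_\ell b_\ell/v_\ell$.

Fix $i\in O$ and write $v=v_i$ and $V=V_i$. We show that its summand in \eqref{eq:pairs} is at least $\rho_kv$, which is clear if $v=0$. Applying \eqref{eq:combined} to $j(i)$ with $a=1$ and $\theta=V$ gives $\E[\tilde u_{j(i)}+\sigma_{j(i)}]\ge V/2$; this also holds if $V=0$. Next apply \eqref{eq:combined} to $i$ with $a=c\ge\frac1{2k}$ and $\theta=V$. Since $cV\le v$, we may substitute \eqref{eq:sure}:
\[
  \E[\tilde u_i+c\,\sigma_i]\ge(v-V)\Big(1-\frac{cV}{v}\Big)+c\Big(V-\frac{V^2}{2v}\Big)=v-V+\frac{cV^2}{2v}.
\]
The summand is thus at least
\[
  v-V+\frac{cV^2}{2v}+\frac{V}{2k}
  =\Big(1-\frac c2\Big)v+\frac{c\,(v-V)^2}{2v}\ge\rho_kv .\qedhere
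\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:indep}}

\thmindep*

\begin{proof}
Let $\delta=\frac1{k+2}$, $\eta=k\delta^2/2$ and $\lambda=1+\delta-\eta\ge1$. We claim that
\begin{equation}\label{eq:trade}
  u+bx+\frac{b^2}{2kv}\ge(1-\eta)u+\lambda bx .
\end{equation}
This is trivial for $v=0$, so scale to $v=1$. Then $x=u+b$, and the difference of the two sides is
\[
  \eta u+\frac{b^2}{2k}-(\delta-\eta)\,b\,(u+b).
\]
This is affine in $u\in[0,1-b]$. At $u=0$ it equals $b^2(1-k\delta)^2/(2k)$, and at $u=1-b$ it equals $(b-k\delta)^2/(2k)$. Both are nonnegative, proving \eqref{eq:trade}. By Lemma~\ref{lem:losers},
\begin{equation}\label{eq:linear}
  \SW\ge(1-\eta)\sum_i\E[u_i]+\lambda\,\E[B].
\end{equation}

Let $\bar u_i(v)=\E[u_i\mid v_i=v]$. The threshold $\tau_i$ is independent of $v_i$, so averaging \eqref{eq:obey} gives $v\Pr(\tau_i\le t)\le\bar u_i(v)+t$ for almost every $v$ and all $t\ge0$. For $v>0$, integrating over $[0,\theta]$ yields
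\[
  \E[\tau_i]\ge\theta-\frac{\theta^2}{2v}-\frac{\theta\,\bar u_i(v)}{v}.
\]
Choose $\theta=(1-\eta)v/\lambda$ and use $1-\eta=\lambda-\delta$. We obtain
\begin{equation}\label{eq:interim}
  (1-\eta)\bar u_i(v)+\lambda\,\E[\tau_i]
  \ge\Big(\frac\lambda2-\frac{\delta^2}{2\lambda}\Big)v
  \ge\frac{\lambda-\delta^2}{2}\,v=\Big(\frac12+\frac\delta4\Big)v ,
\end{equation}
which is also true for $v=0$.

Draw an independent copy $v'$ of the value profile, and let $O'$ be a basis of maximum value for it. Since utilities are nonnegative, $\E\sum_{i\in O'}\bar u_i(v_i')\le\sum_i\E[u_i]$. By Lemma~\ref{lem:matroid}(a), $\sum_{i\in O'}\E[\tau_i]\le\E[B]$ for every realization of $O'$. Now sum \eqref{eq:interim} over $i\in O'$ with $v=v_i'$, take expectations, and apply \eqref{eq:linear}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:corr}}

\thmcorr*

\begin{proof}
Let $\varepsilon=\sqrt{k/n}$. We have $\varepsilon^2\le\frac{k}{k+1}$ and $\varepsilon\le\frac{1+\varepsilon^2}2$, so
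\begin{equation}\label{eq:eps}
  \rho_k(\varepsilon+\varepsilon^2)\le\frac{2k+1}{4k}\cdot\frac{4k+1}{2k+2}=\frac{8k^2+6k+1}{8k^2+8k}\le1 .
\end{equation}
Fix a bidder with $v>0$. Apply \eqref{eq:tail} with $\theta=\varepsilon v$ and \eqref{eq:mean} with $\theta=v$. Since $(\varepsilon v-b)^+\le\varepsilon(v-b)$,
\[
  \E_i[(\varepsilon v-\sigma_i)^+]\le\frac{\varepsilon^2v}2+\varepsilon u\Big(1-\frac bv\Big),
  \qquad
  \E_i[\sigma_i]\ge\frac v2-u\Big(1-\frac bv\Big).
\]
Together with \eqref{eq:eps}, these give
\[
  \rho_k\,\E_i\big[(\varepsilon v-\sigma_i)^+-\varepsilon^2\sigma_i\big]\le u\Big(1-\frac bv\Big)\le\tilde u_i .
\]
The same holds when $v=0$.

Let $O$ be a set of $k$ bidders with the highest realized values. Lemma~\ref{lem:matroid}(a) gives $\sum_{i\in O}\sigma_i\le B$. Averaging the same lemma over all sets of size $k$ gives $\varepsilon^2\sum_i\sigma_i\le B$. Hence
\[
  \sum_i\E[\tilde u_i]
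  \ge\rho_k\,\E\Big[\sum_{i\in O}(\varepsilon v_i-\sigma_i)-\varepsilon^2\sum_i\sigma_i\Big]
  \ge\rho_k\varepsilon\,\OPT-2\rho_k\,\E[B].
\]
Lemma~\ref{lem:losers} completes the proof.
\end{proof}

\section{Deferred proofs of Section~\ref{sec:upper}}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:ceupper}}

Let $\gamma=1/k$, and let $T_0\sim\mathrm{Beta}(2,\gamma)$. Its density is $f(t)=Ct(1-t)^{\gamma-1}$ on $(0,1)$, for a constant $C$. For this density,
\[
  h(s)=Ck(1-s)^\gamma,\qquad \frac{kf(s)}s=\frac{h(s)}{1-s},\qquad w(s)=1 .
\]
Condition \eqref{eq:star} reads $h(t)/h(s)\ge(1-t)/(1-s)$. It holds for $t\le1$ because $\gamma\le1$, and for $t>1$ because the right side is negative. By Lemma~\ref{lem:team} and scaling, a team whose members all have value $q$ is willing to follow Team Bidding with price $qT_0$. We next choose $q$ at random so that the price becomes uniform.

\begin{lemma}\label{lem:mix}
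There is a random variable $Q\in(0,1]$, independent of $T_0$, such that $QT_0$ is uniform on $[0,1]$ and $\E[Q]=\rho_k$.
\end{lemma}

\begin{proof}
Let $X\sim\mathrm{Beta}(1+\gamma,1-\gamma)$, with $X=1$ if $k=1$. Let $Y$ equal $1$ with probability $\frac1{1+\gamma}$ and be uniform on $(0,1)$ otherwise. Take $T_0,X,Y$ independent and set $Q=XY$. For $z\ge0$,
\[
  \E[T_0^z]=\frac{\Gamma(2+z)\Gamma(2+\gamma)}{\Gamma(2+\gamma+z)},\qquad
  \E[X^z]=\frac{\Gamma(1+\gamma+z)}{\Gamma(1+\gamma)\Gamma(2+z)},\qquad
  \E[Y^z]=\frac{1+\gamma+z}{(1+\gamma)(1+z)} .
\]
The product is $1/(1+z)$. Moments determine a distribution on $[0,1]$, so $QT_0$ is uniform. Taking $z=1$ gives $\E[Q]=\frac{1+\gamma}2\cdot\frac{2+\gamma}{2(1+\gamma)}=\rho_k$.
\end{proof}

\thmceupper*

\begin{proof}
For each $j\in\{1,\dots,N\}$, create $N$ teams of $k+1$ bidders with value $j/N$. Then $\OPT=k$.

The mediator draws $Q$ as in Lemma~\ref{lem:mix}. Using an independent coin, it sets $J=N$ with probability $1/N$, and $J=\lceil NQ\rceil$ otherwise. It then selects a uniformly random team of value $J/N$ and recommends Team Bidding with price $T=(J/N)T_0$. The welfare is
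\[
  \SW=k\,\E[J/N]\le k\,(\rho_k+2/N).
\]

A bidder with a positive recommendation knows that her team was selected, and we showed above that she is willing to follow it. A bidder who is told to bid $0$ learns only that her team was not selected. She gets utility $0$ and has threshold $T$. We check that no bid $t$ is profitable for her.

Suppose her value is $j/N$ with $j<N$. Since $T\ge QT_0$, we have $\Pr(T\le t)\le t$. Her team is passed over with probability at least $1-1/N$. Her conditional utility from bidding $t$ is therefore at most
\[
  \frac jN\cdot\frac{t}{1-1/N}-t\le0 .
\]

Suppose her value is $1$. Her team is selected with probability $\pi=\Pr(J=N)/N\le1/N$. Given that it is not selected, the law of $J$ is a mixture of the law of $\lceil NQ\rceil$ and the point mass at $N$, with weights proportional to $1-1/N$ and $1/N-\pi\ge0$. Under either component, $T$ stochastically dominates $QT_0$. So a bid of $t$ wins with conditional probability at most $t$, and its utility is at most $0$.
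\end{proof}

\subsection{Proof of Theorem~\ref{thm:corrupper}}

\thmcorrupper*

\begin{proof}
Fix $R>1$, and let $f$ be the density on $(0,R)$ proportional to $\min\{1,t^{-2}\}$. Since $f(t)/t$ is decreasing, \eqref{eq:star} holds. There is one team of $k+1$ bidders, and there are $m=n-k-1\ge k$ outsiders.

\emph{The team.}
Draw the bids by Team Bidding with density $f$, and give a member with bid $s$ the value $w(s)$. Explicitly,
\[
  w(s)=
  \begin{cases}
    s+\dfrac sk\Big(\ln\dfrac1s+\dfrac{1-R^{-2}}2\Big) & \text{if }0<s\le1,\\[8pt]
    s+\dfrac s{2k}\Big(1-\dfrac{s^2}{R^2}\Big) & \text{if }1\le s<R .
  \end{cases}
\]
This function is continuous, and on each piece its derivative exceeds $1-1/k\ge0$. So $w$ is strictly increasing and bounded by $R$. Each member thus plays the pure strategy $w^{-1}$, and conditioning on her value is the same as conditioning on her bid. By Lemma~\ref{lem:team}, she is best responding and has utility $0$. The welfare therefore equals the expected total payment:
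\begin{equation}\label{eq:teamwelfare}
  \SW=\E[kT+S]=\Big(k+\frac12\Big)\E[T].
\end{equation}

\emph{The outsiders.}
Independently of the team, choose a uniformly random set $K$ of $k$ outsiders. Draw $U_i$ uniformly from $(0,k/m)$ for $i\in K$, and uniformly from $(k/m,1)$ for every other outsider. Each $U_i$ is then uniform on $(0,1)$ and independent of $T$. Outsider $i$ has value
\[
  v_i=\min\{R,\,T/\sqrt{U_i}\}
\]
and always bids $0$. Her threshold is $T$ and her utility is $0$.

For $t\le v\le R$ we have $\Pr(v_i\ge v\mid T=t)=t^2/v^2$. Given $T=t$, her value thus has density $2t^2/v^3$ on $(t,R)$ and an atom of mass $t^2/R^2$ at $R$. By Bayes' rule, both for $v<R$ and for $v=R$, the density of $T$ given $v_i=v$ is proportional to $t^2f(t)$ on $(0,v)$. This function is nondecreasing, so
\[
  \Pr(T\le t\mid v_i=v)\le t/v\qquad\text{for all }t\ge0 .
\]
No bid gives her positive utility. The strategies therefore form a pure Bayes--Nash equilibrium.

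\emph{The optimum.}
Giving the prizes to $K$ shows that $\OPT\ge k\,\E[\min\{R,T/\sqrt U\}]$, where $U$ is uniform on $(0,k/m)$ and independent of $T$. For fixed $a\in(0,1)$ and $R\sqrt a\ge1$,
\[
  \frac{\E[\min\{R,T/\sqrt a\}]}{\E[T]}
  \ge\frac1{\sqrt a}\cdot\frac{\E[T\ind\{T\le R\sqrt a\}]}{\E[T]}
  =\frac1{\sqrt a}\cdot\frac{\frac12+\ln(R\sqrt a)}{\frac12+\ln R},
\]
and the right side tends to $1/\sqrt a$ as $R\to\infty$. By Fatou's lemma,
\[
  \liminf_{R\to\infty}\frac{\OPT}{\E[T]}\ge k\,\E[U^{-1/2}]=2\sqrt{km}.
\]
Combining this with \eqref{eq:teamwelfare},
\[
  \limsup_{R\to\infty}\frac{\SW}{\OPT}\le\frac{k+\frac12}{2\sqrt{km}}=\rho_k\sqrt{\frac km}.
\]
A sufficiently large $R$ gives the theorem.
\end{proof}

\end{document}
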